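\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\Ag}{\mathsf{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{ques}{Question}
\newtheorem{remark}{Remark}
\newtheorem*{claim}{Claim}

\title{Codes with good distance have abundant optimal rate puncturings\\ over every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudra and Wootters proved that a $q$-ary code of distance $1-1/q-\eps^2$ stays list decodable up to radius $1-1/q-O(\eps)$ when it is randomly punctured to rate of order $\min\{\eps,q\eps^2\}/(\log q\,\log^5(1/\eps))$. We remove the factor $\log^5(1/\eps)$ entirely, for every $q$ and every sufficiently large code, linear or not. The distance hypothesis and the list sizes are unchanged, and the new rate is optimal up to an absolute constant.

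More generally, we determine the best rate, up to an absolute constant, at every radius $1-1/q-t$ with $t\ge C\eps$. For linear codes, $\log q$ can be replaced by $\log\min\{q,1/\eps\}$, and over large fields this last logarithm is necessary.

In place of Gaussian chaining, the proof uses a union bound that treats many scales at once and a regularity lemma for nearly orthogonal vectors.
\end{abstract}

\section{Introduction}

A code is $(\rho,L)$-list decodable \cite{Eli57,Woz58} if no Hamming ball of relative radius $\rho$ holds more than $L$ codewords. We study the high noise regime $\rho=1-1/q-t$, where $q$ is the alphabet size. The largest rate compatible with short lists is then
\[
R^*(q,t)=1-H_q(1-1/q-t)\asymp \frac{t\ln(1+qt)}{\ln q}.
\]
By the Johnson bound, any code of distance $1-1/q-\eps^2$ has short lists at some $t=O(\eps)$. Its rate may be far below $R^*(q,t)$, and the simplest way to raise the rate is to delete most of the coordinates at random.

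\paragraph{Puncturing a code with good distance.}
Wootters \cite{Woo13} showed that list decodability survives up to rate $\Omega(\eps^2/\log q)$, which is optimal for constant $q$. Rudra and Wootters \cite{RW14} reached rate of order
\begin{equation}\label{eq:rw}
\frac{\min\{\eps,q\eps^2\}}{\log q\cdot\log^5(1/\eps)},
\end{equation}
with lists of size $O(1/\eps^2)$, or $O(1/\eps)$ once $q\ge1/\eps^2$. They treated nonlinear codes in \cite{RW15}. The first open problem in \cite{RW14} is to remove the logarithmic factors from \eqref{eq:rw}.

\paragraph{Special codes and stronger hypotheses.}
Much is now known about particular codes. Randomly punctured Reed--Solomon codes achieve capacity \cite{BGM23,GZ23,AGL24}, and there are precise list size bounds for random linear codes when $q$ and the radius are fixed \cite{GLS26,YZ26}. Results for general codes have needed more than the Johnson-type hypothesis. Ferber, Kwan and Sauermann \cite{FKS22} assume distance $1-q^{-\Omega(1)}$ and an alphabet exponential in $1/t^2$. Guruswami and Mosheiff \cite{GM22} reach capacity from linear codes whose distance falls short of $1-1/q$ by an amount exponentially small in the list size. Lund and Potukuchi \cite{LP20} keep the hypothesis of \cite{RW14} and get rate $\Omega(\eps/\log q)$ for $q>1/\eps^2$, but for list recovery from a small constant fraction of errors. To our knowledge, the following question has stayed open.

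\begin{ques}\label{q:main}
Up to what rate is a random puncturing of every code of distance $1-1/q-\eps^2$ list decodable to radius $1-1/q-t$?
\end{ques}

\paragraph{Our Results.}
We answer Question \ref{q:main} up to an absolute constant, for all $q$ and all $t\ge C\eps$. The answer is $\Phi/\ln q$, where
\begin{equation}\label{eq:Phi}
\Phi=t\,\ln\Bigl(1+\frac{t}{\eps+1/q}\Bigr).
\end{equation}
At $t=C\eps$ this is \eqref{eq:rw} without the factor $\log^5(1/\eps)$, and the list sizes are those of \cite{RW14}. Whenever $q\le1/\eps$ it is a constant fraction of $R^*(q,t)$. For linear codes we also replace $\ln q$ by $\ln\min\{q,1/\eps\}$.

\paragraph{Scope of the results.}
When $q<1/\eps^2$, our rate is attained by codes with at least $\exp(\eps^{-5})$ codewords. This is no restriction in the usual regime of fixed $\eps$ and growing message length, but \cite{RW14} needs no such condition. We use the distance hypothesis itself, whereas the main theorem of \cite{RW14} is phrased through an expectation that is estimated from the distance afterwards. Finally, our absolute constants are very large.

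\subsection{Approach and Organization}
We show that a bad list would let a few random codewords predict the sampled coordinates too well. Section \ref{sec:prelim} fixes terminology and Section \ref{sec:overview} outlines the argument. Section \ref{sec:main} states the main theorem, its consequences and the matching examples. Sections \ref{sec:reduction}--\ref{sec:nets} contain the proof.

\section{Preliminaries}\label{sec:prelim}

The messages are the elements of $[N]$. A \textbf{column} is a function $y:[N]\to[q]$. A code of block length $n$ is a sequence of columns $Y_1,\dots,Y_n$, and it encodes $c$ as $(Y_1(c),\dots,Y_n(c))$. As in \cite{RW14}, a random code has \textbf{independent symbols} if its columns are independent. We write $\pi$ for the average of their distributions. Our hypothesis is
\begin{equation}\label{eq:dist}
\pi\{y: y(c)=y(c')\}\le \frac1q+\eps^2\qquad\text{for all }c\ne c'.
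\end{equation}
A \textbf{randomly sampled} version of a code $\mathcal C'$ consists of $n$ independent uniform columns of $\mathcal C'$. It satisfies \eqref{eq:dist} when $\mathcal C'$ has relative distance at least $1-1/q-\eps^2$.

A \textbf{list} is a set $\Lambda$ of $L$ messages; we always assume $N\ge L$. Put
\[
\pl(\Lambda,y)=\max_{\alpha\in[q]}\frac{\#\{c\in\Lambda:y(c)=\alpha\}}{L},
\qquad
\Ag_L=\max_{|\Lambda|=L}\ \frac1n\sum_{i=1}^n\pl(\Lambda,Y_i).
\]
Thus $\Ag_L$ is the largest average relative agreement between $L$ codewords and one received word. By averaging over sublists, it is nonincreasing in $L$. If $\Ag_L<1-\rho$, the code is $(\rho,L-1)$-\textbf{average-radius list decodable}, and in particular $(\rho,L-1)$-list decodable.

\begin{remark}[Sampling without replacement]
Theorem \ref{thm:main} also holds when $n$ distinct coordinates of $\mathcal C'$ are kept at random. Indeed, our proofs apply Markov's inequality to $e^{\lambda n\Ag_L}$, a convex function of the vector $\sum_i(\pl(\Lambda,Y_i))_\Lambda$. Following Hoeffding \cite{Hoe63}, generate a sample with replacement by drawing $n$ distinct coordinates in random order and then repeating them according to an independent coincidence pattern. Given the unordered set of $n$ coordinates, the expected vector equals the vector of that set. Jensen's inequality now compares the two exponential moments.
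\end{remark}

\subsection{Notation}
The symbols $\lesssim$, $\gtrsim$, $\asymp$, $O$ and $\Omega$ hide absolute constants. We write $\|\cdot\|$ for a Hilbert norm and $\|\xi\|_p=(\EE|\xi|^p)^{1/p}$ for a real random variable $\xi$. Throughout,
\[
H=\ln N+\eps^{-5},\qquad \gamma=10^{-3}.
\]
We use the Chernoff bounds in the following form. If $\hat m$ is the average of $s$ i.i.d.\ variables in $[0,1]$ with mean $m$, and $m_0,d>0$, then
\begin{equation}\label{eq:chernoff}
\begin{aligned}
\PP\{\hat m\ge m_0+d\}&\le \exp\bigl(-\tfrac{sd}{2}\ln(1+d/m_0)\bigr)&&\text{if }m\le m_0,\\
\PP\{\hat m\le m_0-d\}&\le \exp\bigl(-sd^2/(2m_0)\bigr)&&\text{if }m\ge m_0.
\end{aligned}
\end{equation}

\section{Technical overview}\label{sec:overview}

We start, like \cite{RW14}, from the fact that a large plurality is visible in a small random sample of the list. Suppose $s$ sampled messages point to a set of columns of $\pi$-measure $p$. A union bound over $N^s$ samples then limits how many of the $Y_i$ can lie in that set. Used directly, this idea loses in two places.

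The first loss comes from summing over scales, since pluralities of different heights call for different values of $s$. Lemma \ref{lem:union} shows that all scales share a single budget of $\ln N$. It is a probabilistic counterpart of the lower bound for priority encoding transmission \cite{ABELS96}.

The second loss is more serious. Let $q\le1/\eps$. About $1/(q\eps^2)$ samples confirm that a \emph{given} symbol has frequency $1/q+C\eps$, and that is all we can afford. Finding the symbol takes $\log q$ times as many. The longer search would pay for itself if such columns had measure $q^{-\Omega(1)}$, but \eqref{eq:dist} only makes their measure a small constant.

We therefore search in stages. With $O(T/(q\eps^2))$ samples and a little advice, we name $e^{O(T)}$ candidate symbols per column, and what this stage can miss has measure $e^{-T}$ (Lemma \ref{lem:container}). A column first caught at stage $2T$ is then rare enough to pay for that stage. The candidates come from two sources. Some messages in the list lie in large components of a bounded-degree graph; one sample, with advice, reveals such a component. The contribution of the other messages lies near a small net (Lemma \ref{lem:net}).

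The net comes from a regularity lemma (Lemma \ref{lem:reg}). Given many vectors with inner products at most $\eps^2$, one can move each by $O(\eps)$ so that all but an exponentially small fraction of the inner products are $O(\eps^{2+\gamma})$.

Several tools are borrowed. The use of collisions inside a subsample, for large $q$, is from \cite{LP20}. Counting dimension drops, for linear codes, is in the spirit of \cite{GZ23,AGL24}. Taking powers of a Gram matrix is classical, see \cite{Alo09}. Our seminorm is a grid norm as in \cite{KLM24}, and the use of positive odd moments follows \cite{KM23}. Passing to a spread subfamily is familiar from \cite{ALWZ21}.

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $q\ge2$, $\eps>0$ and $C_0\eps\le t\le1-1/q$, and define $\Phi$ by \eqref{eq:Phi}. A random code with independent symbols that obeys \eqref{eq:dist} satisfies
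\[
\PP\{\Ag_L\ge 1/q+t\}\le e^{-\Phi n/C_0}
\]
in each of these cases.
\begin{enumerate}
\item[(a)] $L=\lceil\eps^{-2}\rceil$ and $n\ge C_0(\ln N+\eps^{-5})/\Phi$.
\item[(b)] $q\ge\eps^{-2}$, $L=\lceil8/t\rceil$ and $n\ge C_0\ln N/\Phi$.
\item[(c)] $q\ge\eps^{-2}$, $L=\lceil8/t\rceil$, the code is randomly sampled from a linear code of dimension $k$ over $\F_q$, and $n\ge C_0k\ln(1/\eps)/\Phi$.
\end{enumerate}
\end{theorem}

For comparison, the main theorem of \cite{RW14} bounds $nL\,\EE\Ag_L$ by $\mathcal E+Y+\sqrt{\mathcal EY}$, where $Y\asymp L\log N\log^5L$. Under \eqref{eq:dist}, with $L\asymp\eps^{-2}$, the Johnson bound gives $\mathcal E\le nL(1/q+O(\eps))$. Since $\Phi\gtrsim\min\{t,qt^2\}$, part (a) shows that with high probability
\[
\Ag_L\le\frac1q+O\Bigl(\eps+\sqrt{\frac{H}{qn}}+\frac Hn\Bigr).
\]
This is the same estimate with $Y\asymp LH$.

\subsection{Consequences of Theorem \ref{thm:main}}
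The encodings in Theorem \ref{thm:main} are injective with probability $1-e^{-\Omega(\Phi n)}$. In (a) and (b), the AM--GM inequality bounds the failure probability by $N^2(1/q+\eps^2)^n$, and $-\ln(1/q+\eps^2)\gtrsim\Phi$. In (c), a nonzero kernel would force $\Ag_L=1$. So the rate is $\log_q(N)/n$. Taking $t=C_0\eps\le1/2$ gives the following.

\begin{cor}[All codes]\label{cor:all}
Let $\mathcal C'$ be a $q$-ary code of distance at least $1-1/q-\eps^2$ and size at least $\exp(\eps^{-5})$. With high probability, a randomly sampled version of a suitable rate
\[
\Omega\Bigl(\frac{\min\{\eps,q\eps^2\}}{\log q}\Bigr)
\]
is $(1-1/q-C_0\eps,\,1/\eps^2)$-average-radius list decodable. If $q\ge1/\eps^2$, the list size is at most $1/\eps$ and the size condition is not needed.
\end{cor}

\begin{cor}[Linear codes]\label{cor:lin}
If $\mathcal C'$ is linear, then $\log q$ may be replaced by $\log\min\{q,1/\eps\}$ in Corollary \ref{cor:all}.
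\end{cor}

\subsection{The bounds are optimal}

\begin{proposition}\label{prop:tight}
Fix $\eps$ and $t$ as in Theorem \ref{thm:main}, and let $C$ be a large absolute constant.
\begin{enumerate}
\item[(i)] Fix $q$, let $n\to\infty$ and let $\ln N\ge C\Phi n$. Some code of size $N$ and distance at least $1-1/q-\eps^2$ has, with high probability after random sampling, exponentially many messages encoded in one ball of radius $1-1/q-t$.
\item[(ii)] If $n\to\infty$ and $k\ln(1/\eps)\ge C\Phi n$, the same holds for some linear code of dimension $k$ over a field of size exponential in $k$.
\item[(iii)] If $t\le1/64$ and $q\le L=\lfloor1/(32t^2)\rfloor$, there are arbitrarily large codes of distance at least $1-1/q$ all of whose puncturings have $\Ag_L\ge1/q+t$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:tight}. Parts (i) and (ii) match the rates in Theorem \ref{thm:main}. Part (iii) matches the list size $1/\eps^2$ in Corollary \ref{cor:all} for $q$ up to a small multiple of $1/\eps^2$. The trivial bound $\Ag_L\ge1/L$ matches the list size $1/\eps$ for $q\ge1/\eps^2$.

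\section{Proof of Theorem \ref{thm:main}: reduction to detectors}\label{sec:reduction}

Let $s$ be a power of two, let $p,\rho\in(0,1)$ and let $B\ge0$. A \textbf{detector} with these parameters assigns to each list $\Lambda$ and each $A\in\Lambda^s$ a set $E(\Lambda,A)$ of columns, subject to two rules. First, $\pi(E(\Lambda,A))\le p$. Second, for fixed $A$, at most $e^B$ different sets occur as $\Lambda$ varies. A detector may depend on $\pi$, but not on $Y_1,\dots,Y_n$. Its \textbf{cost} is $(B+3\rho n)/s$, and its \textbf{score} is
\[
\sigma(\Lambda,y)=\frac1s\Bigl(\PP_A\{y\in E(\Lambda,A)\}\,\ln\frac1p-\ln\frac1\rho\Bigr),
\]
where $A$ is uniform in $\Lambda^s$.

\begin{lemma}\label{lem:union}
Given detectors with scores $\sigma_1,\dots,\sigma_r$ and total cost $\Delta$, put
\[
S=\max_\Lambda\sum_{i=1}^n\max\{0,\sigma_1(\Lambda,Y_i),\dots,\sigma_r(\Lambda,Y_i)\}.
\]
Then $\EE e^S\le Ne^\Delta$.
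\end{lemma}

Most of the work goes into constructing detectors for small alphabets. Define
\[
\omega(u)=q\eps u\ln(2+qu).
\]

\begin{theorem}\label{thm:detect}
There are absolute constants $a_0,c_1>0$ such that the following holds. Assume \eqref{eq:dist}, $q\eps\le1$ and $L=\lceil\eps^{-2}\rceil$. There is a finite family of detectors of total cost $O(H+q\eps^2n)$ with this property: if $y\in\operatorname{supp}\pi$ and $u=\pl(\Lambda,y)-1/q\ge2^{a_0}\eps$, then one of them has score at least $c_1\omega(u)$ at $(\Lambda,y)$.
\end{theorem}

Theorem \ref{thm:detect} is proved in Section \ref{sec:detect}. We first draw the conclusions.

\subsection{Proof of parts (a) and (b)}\label{sec:ab}

\paragraph{Part (a) when $q\eps\le1$.}
Let $C_1\ge2^{a_0+1}$ be a large constant, and assume only $t\ge C_1\eps$. Increase $\eps$ to $\min\{1/q,t/C_1\}$. This preserves \eqref{eq:dist} and does not increase $L$ or $H$. Both before and after the change, $\Phi\asymp t\ln(1+qt)$.

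Since $\omega(u)/u$ is increasing, the detectors of Theorem \ref{thm:detect} satisfy
\[
S\ge\lambda n\,(\Ag_L-1/q-t/2),\qquad\text{where }\lambda=c_1\,\frac{\omega(t/2)}{t/2}.
\]
By Lemma \ref{lem:union} and Markov's inequality,
\[
\PP\{\Ag_L\ge1/q+t\}\le\exp\bigl(-c_1\omega(t/2)\,n+O(H+q\eps^2n)\bigr).
\]
We have $\omega(t/2)\ge C_1q\eps^2/3$, so we can fix $C_1$ to absorb the term $q\eps^2n$. Then $\omega(t/2)\asymp\min\{1,qt\}\,t\ln(2+qt)\asymp\Phi$, and a large $C_0$ absorbs $H$.

\paragraph{Part (a) when $q\eps>1$.}
We shrink the alphabet to $q'=\lfloor1/\eps\rfloor$, independently in each column. Match the old symbols at random with the $q$ equal subintervals of $[0,1)$. Each message picks an independent uniform point in the interval of its symbol. Its new symbol says which of the $q'$ equal subintervals contains that point.

Two messages get the same new symbol with some probability $\theta_1\ge1/q'$ if their old symbols agree, and $\theta_0$ otherwise. Independent uniform old symbols give independent uniform new ones, so $\theta_1/q+\theta_0(1-1/q)=1/q'$. Hence $0\le\theta_1-\theta_0\le1$, and a collision probability $1/q+d$ becomes $1/q'+d(\theta_1-\theta_0)$. The new code therefore obeys \eqref{eq:dist} with $q'$ in place of $q$.

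An old interval meets at most two new ones, so $\Ag_L\le2\Ag_L'$, where $\Ag'_L$ refers to the new code. The previous case, applied with $t/4$, gives $\Ag_L'<1/q'+t/4\le t/2$ with the required probability, since $\Phi$ changes by only a constant factor.

\paragraph{Part (b).}
For each integer $a$ with $u=2^a\eps\in(t/4,1]$, take a power of two $s\in[12/u,24/u)$. Let $E(\Lambda,A)$ be the set of columns on which two distinct messages of $A$ agree. Each pair agrees with probability at most $2\eps^2$, so this is a detector with $p=s^2\eps^2\le576\cdot4^{-a}$ and $B=0$. Set $\rho=2^{-3a/2}$. The total cost is $O(\eps n)$.

Suppose $u\le\pl(\Lambda,y)<2u$. As $uL\ge2$, the messages that share the most popular symbol can be split into two sets of size at least $uL/3$. The sample meets both with probability at least $1-2e^{-4}>0.96$. So the score is at least
\[
\frac1s\bigl(0.96\,(2a\ln2-\ln576)-1.5\,a\ln2\bigr)\gtrsim ua\gtrsim\pl(\Lambda,y)\ln(t/\eps).
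\]
This covers every column with $\pl(\Lambda,y)\ge t/2$. Hence $S\ge\lambda n(\Ag_L-t/2)$ with $\lambda\asymp\ln(t/\eps)$. Here $\Phi\asymp t\ln(t/\eps)$, and Lemma \ref{lem:union} and Markov's inequality finish the proof. \qed

\subsection{Proof of Lemma \ref{lem:union}: one union bound for all scales}

Order the detectors so that $1=s_0\le s_1\le\dots\le s_r$. For $A\in[N]^{s_\ell}$, let $\mathcal T_\ell(A)$ be the family of sets that detector $\ell$ can assign to $A$, or $\{\emptyset\}$ if there are none. Fix disjoint sets $I_1,\dots,I_r\subseteq[n]$. Put $Z_0\equiv1$ on $[N]$ and, for $A\in[N]^{s_\ell}$,
\[
Z_\ell(A)=e^{-B_\ell-3\rho_\ell n}\,\rho_\ell^{|I_\ell|}\Bigl(\sum_{E\in\mathcal T_\ell(A)}p_\ell^{-\#\{i\in I_\ell:\,Y_i\in E\}}\Bigr)\prod_{A'}Z_{\ell-1}(A').
\]
Here $A'$ runs over the $s_\ell/s_{\ell-1}$ consecutive blocks of $A$ of length $s_{\ell-1}$. Let $W_\ell=(\sum_AZ_\ell(A))^{1/s_\ell}$. Then $W_0=N$, and $W_\ell$ depends only on $I_1,\dots,I_\ell$ and the columns they index.

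Take a list $\Lambda$ attaining $S$, and place each $i$ that contributes positively in the set $I_\ell$ of a best detector. For uniform $A\in\Lambda^{s_r}$, each block of $A$ is again uniform, so $\ln W_r\ge s_r^{-1}\EE_A\ln Z_r(A)\ge S-\Delta$. Thus
\begin{equation}\label{eq:lowerW}
\max_{I_1,\dots,I_r}W_r\ge e^{S-\Delta}.
\end{equation}

Let $\EE_\ell$ denote expectation given the columns indexed by $I_1\cup\dots\cup I_\ell$. If $\pi(E)\le p$, then
\[
\sum_{I\subseteq[n]}\rho^{|I|}\,\EE\,p^{-\#\{i\in I:\,Y_i\in E\}}\le\prod_{i=1}^n\Bigl(1+\rho+\frac\rho p\,\PP\{Y_i\in E\}\Bigr)\le e^{2\rho n}.
\]
By independence, summing over the sets $I_\ell$ disjoint from the earlier ones gives
\begin{equation}\label{eq:step}
\sum_{I_\ell}\EE_{\ell-1}W_\ell^{s_\ell}\le W_{\ell-1}^{s_\ell}.
\end{equation}

Now define $V_r=W_r$ and $V_{\ell-1}=(\sum_{I_\ell}V_\ell^{s_\ell})^{1/s_\ell}$, with the same range of summation. We show by downward induction that $\EE_\ell V_\ell^{s_\ell}\le W_\ell^{s_\ell}$. This is trivial for $\ell=r$. If it holds for $\ell$, then \eqref{eq:step} gives $\EE_{\ell-1}V_{\ell-1}^{s_\ell}\le W_{\ell-1}^{s_\ell}$, and Jensen's inequality lowers the exponent to $s_{\ell-1}$. So $\EE V_0\le W_0$. Since $V_0\ge\max W_r$, the lemma follows from \eqref{eq:lowerW}. \qed

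\subsection{Proof of part (c)}

The columns are now i.i.d.\ linear forms on $\F_q^k$. Keep the detectors of part (b). The last paragraph above used only \eqref{eq:lowerW}, \eqref{eq:step} and the way $W_\ell$ depends on the columns. So it suffices to build new variables $W_\ell$ with these properties and with $W_0=\eps^{-2k}$.

At level $\ell$ we keep a multiset of weighted subspaces of $(\F_q^k)^{s_\ell}$. A subspace $U$ of weight $z$ has mass $z\eps^{-2\dim U}$, and $W_\ell^{s_\ell}$ is the total mass. Level $0$ consists of $\F_q^k$ with weight $1$. Level $\ell$ is formed in three steps.
\begin{enumerate}
\item Take all Cartesian products of $s_\ell/s_{\ell-1}$ members of level $\ell-1$, multiplying weights. The total mass is $W_{\ell-1}^{s_\ell}$.
\item For each $i\in I_\ell$ in turn, do the following. Keep every current member $U$. For each pair $j<j'$ such that $c_j-c_{j'}$ is not identically zero on $U$, add $\{(c_1,\dots,c_{s_\ell})\in U:Y_i(c_j-c_{j'})=0\}$ with $1/p_\ell$ times the weight of $U$.
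\item Multiply all weights by $e^{-3\rho_\ell n}\rho_\ell^{|I_\ell|}$.
\end{enumerate}
An added subspace equals $U$ only if $Y_i$ vanishes on a certain nonzero message, which has probability at most $2\eps^2$. Otherwise the dimension drops. So each $i$ multiplies the expected mass by at most $1+\binom{s_\ell}2\cdot3\eps^2/p_\ell\le3$, and \eqref{eq:step} follows from $(1+3\rho_\ell)^n\le e^{3\rho_\ell n}$. By induction, each tuple $A$ lies in a member of weight at least $Z_\ell(A)$. This gives \eqref{eq:lowerW}. \qed

\section{Proof of Theorem \ref{thm:detect}: searching for popular symbols}\label{sec:detect}

From now on $q\eps\le1$ and $L=\lceil\eps^{-2}\rceil$. The integer $a_0$ is chosen after all other constants in this section and the next. Theorem \ref{thm:detect} is vacuous unless $\eps\le2^{-a_0}$, so we may assume that $\eps$ is sufficiently small.

\subsection{Defining the containers}

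A \textbf{cell} is a pair $(y,\alpha)$ with $y\in\operatorname{supp}\pi$ and $\alpha\in[q]$, and it has measure $\pi(y)$. We write $\mu$ for this measure, whose total mass is $q$, and work in $L^2(\mu)$. Let
\[
\phi_c(y,\alpha)=\mathbf 1_{y(c)=\alpha}-1/q.
\]
Then $\|\phi_c\|\le1$, and \eqref{eq:dist} says that $\ip{\phi_c}{\phi_{c'}}\le\eps^2$ for $c\ne c'$. For a set $J$ of messages let $\bar\phi_J=\frac1{|J|}\sum_{c\in J}\phi_c$ and $x_J=\frac1L\sum_{c\in J}\phi_c$. Expanding the squares,
\begin{equation}\label{eq:johnson}
\|\bar\phi_J\|^2\le\eps^2+\frac1{|J|},\qquad\text{and}\qquad\|x_J\|^2\le2\eps^2\,\frac{|J|}L\quad\text{if }|J|\le L.
\end{equation}
Note that $\pl(\Lambda,y)-1/q=\max_\alpha x_\Lambda(y,\alpha)$.

Fix a scale $u=2^a\eps\le1$ with integer $a\ge a_0$, and write $\omega=\omega(u)$. Since $qu\le2^a$, we have $\ln(2+qu)\le a$, and so
\begin{equation}\label{eq:omega}
\eps^2\le\omega\le\min\{a,\ a2^aq\eps^2\}.
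\end{equation}
For $T\ge a$ put $s(T)=\lceil C_2T/\omega\rceil$. Let $\hat x$ be the average of $s(T)$ i.i.d.\ variables in $[-1/q,1-1/q]$ with mean $x$. For a suitable absolute constant $C_2$,
\begin{align}
x\le2^{-a/10}u\quad&\Longrightarrow\quad\PP\{\hat x\ge u/4\}\le e^{-3T/\gamma},\label{eq:S1}\\
x\ge u/2\quad&\Longrightarrow\quad\PP\{\hat x\ge u/4\}\ge0.999.\label{eq:S2}
\end{align}
For \eqref{eq:S1}, use \eqref{eq:chernoff} with $m_0=1/q+2^{-a/10}u$ and $d=u/8$. Then $d/m_0\ge\frac1{16}\min\{qu,(qu)^{1/10}\}$, so $d\ln(1+d/m_0)\gtrsim u\ln(1+qu)\gtrsim\omega$. For \eqref{eq:S2}, take $m_0=1/q+u/2$ and $d=u/4$, so that $d^2/m_0\gtrsim q\eps u\ge\omega/T$.

The next lemma is one stage of the search. The \textbf{container} $D$ holds the candidate cells, and the pair $(R,\Lambda')$ accounts for the cells that $D$ misses.

\begin{lemma}\label{lem:container}
Let $a\le T\le\frac\gamma2\ln q$. To each list $\Lambda$ and each $A,A'\in\Lambda^{s(T)}$ one can assign sets of cells $D,R$ and a subset $\Lambda'\subseteq\Lambda$ so that the following hold, where $A,A'$ are independent and uniform in (i)--(iii).
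\begin{enumerate}
\item[(i)] $\EE\,\mu(D)\le e^{3T}$.
\item[(ii)] $\EE\,\mu(R\cap\{x_{\Lambda'}\ge2\eps\})\le e^{-T}$.
\item[(iii)] Each cell with $x_\Lambda\ge u$ lies in $D\cup(R\cap\{x_{\Lambda'}\ge u/2\})$ with probability at least $0.998$.
\item[(iv)] For fixed $A,A'$, the pair $(D,R)$ takes at most $\exp(e^{-T}H/\omega)$ values as $\Lambda$ varies.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:detect} from Lemma \ref{lem:container}}

For each scale $a$, let $T_b=50\cdot2^ba$, and let $b^*$ be the least $b\ge1$ with $T_b>\frac\gamma2\ln q$. For $1\le b<b^*$, let $(D_b,R_b,\Lambda'_b)$ be given by Lemma \ref{lem:container} with $T=T_b$. Let $R_0$ and $D_{b^*}$ be the set of all cells, and let $\Lambda'_0=\Lambda$. Then $\EE\mu(D_b)\le e^{2T_b/\gamma}$ for all $1\le b\le b^*$.

\paragraph{The detectors.}
For $1\le b\le b^*$, detector $(a,b)$ has $\rho=2^{-3a/2}$, and its sample size $s$ is the least power of two that is at least $5s(T_b)$. By \eqref{eq:omega}, $s\asymp T_b/\omega$. From disjoint portions of its sample it builds $D_b$, the pair $(R_{b-1},\Lambda'_{b-1})$, and the average $\hat x$ of $\mathbf 1_{c\in\Lambda'_{b-1}}\phi_c$ over $s(T_b)$ further samples $c$. Let $E$ be the set of columns that have a cell in
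\[
D_b\cap R_{b-1}\cap\{\hat x\ge u/4\}.
\]
Given the earlier portions, $\hat x$ has mean $x_{\Lambda'_{b-1}}$. So \eqref{eq:S1} gives
\[
\EE\,\pi(E)\le\EE\,\mu\bigl(R_{b-1}\cap\{x_{\Lambda'_{b-1}}>2^{0.9a}\eps\}\bigr)+e^{-3T_b/\gamma}\,\EE\,\mu(D_b).
\]
For $b=1$ this is at most $3\cdot2^{-1.8a}$, by \eqref{eq:johnson}. For $b\ge2$ it is at most $2e^{-T_{b-1}}$, by Lemma \ref{lem:container}(ii). Let $p$ be $1000$ times this bound. If $\pi(E)>p$, replace $E$ by $\emptyset$; this happens with probability at most $0.001$.

\paragraph{The cost.}
Given the sample, $E$ is determined by $D_b$, by $R_{b-1}$, and by which samples belong to $\Lambda'_{b-1}$. By Lemma \ref{lem:container}(iv) we may take $B=2e^{-T_b/2}H/\omega+s$. There are $O(\ln^2(1/\eps))$ detectors, so by \eqref{eq:omega} the total cost is at most a constant times
\[
\sum_{a,b}\Bigl(e^{-T_b/2}H+1+2^{-a/2}\,2^{-b}q\eps^2n\Bigr)\lesssim H+q\eps^2n.
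\]

\paragraph{The scores.}
Suppose $u\le\pl(\Lambda,y)-1/q<2u$, and fix a cell $(y,\alpha)$ with $x_\Lambda\ge u$. Let $b$ be the first index for which this cell lies in $D_b$ with probability at least $0.95$. Such an index exists, because $b^*$ qualifies.

If $b=1$, then \eqref{eq:S2} gives $\PP\{y\in E\}\ge0.95\cdot0.999-0.001\ge0.94$. Hence
\[
s\,\sigma(\Lambda,y)\ge0.94\,(1.8\,a\ln2-\ln3000)-1.5\,a\ln2\ge a/10=T_1/1000.
\]
If $b\ge2$, then Lemma \ref{lem:container}(iii) and the minimality of $b$ put the cell in $R_{b-1}\cap\{x_{\Lambda'_{b-1}}\ge u/2\}$ with probability at least $0.048$. By independence and \eqref{eq:S2}, $\PP\{y\in E\}\ge0.95\cdot0.048\cdot0.999-0.001\ge0.04$. Since $T_{b-1}\ge100a$,
\[
s\,\sigma(\Lambda,y)\ge0.04\,(T_{b-1}-\ln2000)-1.5\,a\ln2\ge T_b/100.
\]
In both cases $\sigma(\Lambda,y)\gtrsim\omega(u)\ge\omega(2u)/4$, as required. \qed

\subsection{Proof of Lemma \ref{lem:container}: the containers exist}

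For a set $w$ of cells, let $wf$ be the product of $f$ with the indicator of $w$. The map $f\mapsto wf$ is an orthogonal projection. For $\tau\in[\eps,1]$, define a graph $\Gamma(w,\tau)$ as follows. Its vertices are the messages $c$ with $\|w\phi_c\|\le\tau$, and distinct vertices $c,c'$ are adjacent if $|\ip{w\phi_c}{\phi_{c'}}|>2\eps\tau$.

All degrees in this graph are at most $L$. Indeed, let $J$ be a nonempty set of neighbours of $c$ on which the inner product has a fixed sign. Then $\|\bar\phi_J\|>2\eps$, and \eqref{eq:johnson} gives $|J|<1/(3\eps^2)$.

\begin{lemma}\label{lem:net}
Fix $w$, $\tau\in[\eps,1]$, $M\ge1$ and $\kappa\ge\eps^{-9/10}$. There is a set $\mathcal N$ of $e^{O(\kappa H)}$ vectors with the following property. If a set $J$ of at most $L$ vertices of $\Gamma(w,\tau)$ induces a subgraph of maximum degree at most $M$, then some $f\in\mathcal N$ satisfies
\begin{equation}\label{eq:net}
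\|w(x_J-f)\|^2\lesssim\tau^2\eps^2+\frac{M\eps^2}q+\frac{\tau\eps}\kappa+\eps^{2+\gamma}.
\end{equation}
\end{lemma}

We postpone the proof to Section \ref{sec:nets}. To deduce Lemma \ref{lem:container}, put
\[
\zeta=e^{-T},\qquad\tau=\zeta^5,\qquad M=q\zeta^2,\qquad\kappa=\zeta^2/\omega.
\]
The range of $T$ and \eqref{eq:omega} give
\[
\eps^{\gamma/2}\le q^{-\gamma/2}\le\zeta\le e^{-a_0},\qquad\omega\le q\eps^2/\zeta\le\eps/\zeta.
\]
In particular $\kappa\ge\zeta^3/\eps$. So Lemma \ref{lem:net} applies, and each of the four terms in \eqref{eq:net} is at most $\zeta^2\eps^2$.

\paragraph{The construction.}
Let $w$ be the set of cells where the average of $\phi_c$ over the sample $A$ is at least $u/4$. Split $\Lambda$ into three parts. The part $\Lambda_1$ consists of the messages that are not vertices of $\Gamma(w,\tau)$. In the subgraph induced on $\Lambda\setminus\Lambda_1$, let $\Lambda_2$ be the union of the components of size at most $M$, and $\Lambda_3$ the union of the larger ones.

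Let $f\in\mathcal N$ approximate $x_{\Lambda_2}$ as in Lemma \ref{lem:net}. For $c\in\Lambda_3$ let $\xi_c=\bar\phi_{K}$, where $K$ is the component of $c$, and let $\xi_c=0$ for other $c$. Let $g$ be the average of $\xi_c$ over the sample $A'$. Given $A$, the mean of $g$ is $x_{\Lambda_3}$. Define
\[
D=\{wf\ge\eps\}\cup\{g\ge u/4\},\qquad R=w\setminus D,\qquad\Lambda'=\Lambda_1\cup\Lambda_2.
\]

\paragraph{Item (i).}
By \eqref{eq:johnson} and \eqref{eq:net}, $\|wf\|\le2\eps$. Also
\[
\EE\|g\|^2\le2\eps^2+\frac{\eps^2+1/M}{s(T)}\le3\eps^2+\frac\omega M\le4\eps^2\zeta^{-3}.
\]
Hence $\EE\mu(D)\le4+64\cdot4^{-a}\zeta^{-3}\le\zeta^{-3}$.

\paragraph{Item (ii).}
Since $\phi_c^2\le\phi_c+2/q$, the average of $\|w\phi_c\|^2$ over $c\in\Lambda$ is at most $\int_w(x_\Lambda+2/q)\,d\mu$. The integrand is nonnegative and has total integral $2$. By \eqref{eq:johnson}, the cells with $x_\Lambda>\eps$ contribute at most $2\eps+4/q\le6/q$. By \eqref{eq:S1}, any other cell lies in $w$ with probability at most $\zeta^{12}$. The expected average is therefore at most $6/q+2\zeta^{12}\le8\zeta^{12}$.

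Markov's inequality gives $\EE|\Lambda_1|\le8\zeta^2L$, so $\EE\|x_{\Lambda_1}\|^2\le16\zeta^2\eps^2$. Together with \eqref{eq:net}, this yields $\EE\|w(x_{\Lambda'}-f)\|^2\lesssim\zeta^2\eps^2$. On $R\cap\{x_{\Lambda'}\ge2\eps\}$ we have $w(x_{\Lambda'}-f)\ge\eps$. So the expected measure of this set is $O(\zeta^2)\le\zeta$.

\paragraph{Item (iii).}
By \eqref{eq:S2}, the cell lies in $w$ with probability at least $0.999$. Fix such an $A$. If $x_{\Lambda'}\ge u/2$ at the cell, we are done, because $w\subseteq D\cup R$. Otherwise $x_{\Lambda_3}\ge u/2$ there, and \eqref{eq:S2} puts the cell in $D$ with probability at least $0.999$ over $A'$.

\paragraph{Item (iv).}
The sample $A$ determines $w$, the graph and $\mathcal N$, so $f$ has $e^{O(\kappa H)}$ possible values. The component of a sampled message is the vertex set of a walk of at most $2L$ steps from that message. It thus has at most $(L+1)^{2L}$ possible values. As $s(T)\lesssim\eps^{-2}\ln(1/\eps)$, there are $\exp(O(\eps^{-4}\ln^2(1/\eps)))=e^{O(H)}$ possibilities for $g$. The logarithm of the total count is $O(\zeta^2H/\omega)\le\zeta H/\omega$. \qed

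\section{Proof of Lemma \ref{lem:net}: regularity for nearly orthogonal vectors}\label{sec:nets}

All random vectors below are finitely supported. For a random vector $U$, an independent copy $U'$ and an even integer $p\ge2$, put
\[
[U]_p=\|\EE\,U^{\otimes p}\|^{1/p}=\|\ip U{U'}\|_p^{1/2}.
\]
For independent $U,V$ we have $\EE\ip UV^p=\ip{\EE U^{\otimes p}}{\EE V^{\otimes p}}$, so
\begin{equation}\label{eq:cs}
\|\ip UV\|_p\le[U]_p[V]_p.
\end{equation}
Expanding $\ip{U_1+U_2}{U_1'+U_2'}$ and using \eqref{eq:cs} shows that $[U_1+U_2]_p\le[U_1]_p+[U_2]_p$, even for dependent summands. Moreover $[U]_p$ is nondecreasing in $p$, is at most $\max\|U\|$, and does not grow under an orthogonal projection.

\begin{lemma}\label{lem:reg}
Let $\eps$ be sufficiently small, and let $X$ be a set of messages with $h=\ln|X|\ge\eps^{-3}$. There are vectors $v_c$, $c\in X$, with $\|v_c\|\le3\eps$, such that for uniform $c\in X$ the random vector $\psi=\phi_c-v_c$ satisfies
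\begin{enumerate}
\item[(i)] $[\psi]_p\le5\eps$ for every even $p\le h/(3\ln(1/\eps))$;
\item[(ii)] $[\psi]_p^2\le\eps^{2+\gamma}$ for every even $p\le\eps^{2/3}h$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:net} from Lemma \ref{lem:reg}}

Treat each size $\ell\le L$ separately, and view the permitted sets $J$ as ordered $\ell$-tuples. We show that in any nonempty family $\mathcal F$ of such tuples, a single $f$ satisfies \eqref{eq:net} for an $e^{-O(\kappa H)}$ fraction of $\mathcal F$. There are at most $N^L$ tuples, so repeatedly removing these fractions produces $\mathcal N$.

\paragraph{A spread subfamily.}
Choose a nonempty box $\mathbf X=X_1\times\dots\times X_\ell\subseteq[N]^\ell$ that maximizes
\[
|\mathcal F\cap\mathbf X|\prod_i|X_i|^{-\kappa/L}.
\]
Comparison with $[N]^\ell$ gives $|\mathcal F\cap\mathbf X|\ge N^{-\kappa}|\mathcal F|$. Let $(c_1,\dots,c_\ell)$ be uniform in $\mathcal F\cap\mathbf X$. Comparison with smaller boxes gives, for any set $I$ of indices and any $X_j'\subseteq X_j$,
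\begin{equation}\label{eq:spread}
\PP\{c_j\in X_j'\text{ for all }j\in I\}\le\prod_{j\in I}\bigl(|X'_j|/|X_j|\bigr)^{\kappa/L}.
\end{equation}
Call $i$ \emph{active} if $h_i=\ln|X_i|\ge\eps^{-3}$. For active $i$, write $\phi_c=v^i_c+\psi^i_c$ on $X_i$ as in Lemma \ref{lem:reg}. For active $i,j$ put $G_{ij}(c,c')=\ip{w\psi_c^i}{w\psi^j_{c'}}$.

\paragraph{Few pairs have large inner product.}
Suppose $h_i\le h_j$, and let $c\in X_i$ and $c'\in X_j$ be independent and uniform. Apply \eqref{eq:cs} and Markov's inequality, with the largest $p$ that each part of Lemma \ref{lem:reg} allows for $h=h_i$. This gives
\begin{equation}\label{eq:tails}
\PP\{|G_{ij}(c,c')|>\lambda\}\le e^{-\beta h_i}
\quad\text{for }(\lambda,\beta)=(\eps^{1.9},\tfrac1{40})\text{ and }(\lambda,\beta)=(8\eps^{2+\gamma},\eps^{2/3}).
\end{equation}
Fix either choice. We claim that with probability at least $3/4$, at most $12L^2/(\beta\kappa)$ ordered active pairs $i\ne j$ have $|G_{ij}(c_i,c_j)|>\lambda$.

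For $h_i\le h_j$ let $X_{ij}(c)=\{c'\in X_j:|G_{ij}(c,c')|>\lambda\}$. Call $c\in X_i$ \emph{atypical for $j$} if $|X_{ij}(c)|>e^{-\beta h_i/2}|X_j|$. By \eqref{eq:tails}, at most an $e^{-\beta h_i/2}$ fraction of $X_i$ is atypical for $j$. By \eqref{eq:spread}, the probability that some $c_i$ is atypical for some $j$ is at most $L^2\exp(-\beta\eps^{-3}\kappa/(2L))<1/8$.

Next fix an active $i$, an element $c\in X_i$ that is atypical for no $j$, and a set $I$ of $\lceil6L/(\beta\kappa)\rceil$ indices $j\ne i$ with $h_j\ge h_i$. By \eqref{eq:spread}, the probability that $c_j\in X_{ij}(c)$ for all $j\in I$ is at most $e^{-3h_i}$. The sum over $i$, $c$ and $I$ is at most $\sum_i2^Le^{-2h_i}<1/8$. Outside these events, each $i$ has fewer than $6L/(\beta\kappa)$ partners $j$ with $h_j\ge h_i$ and $|G_{ij}(c_i,c_j)|>\lambda$. This proves the claim.

\paragraph{The pseudorandom part is small.}
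At least half of the tuples in $\mathcal F\cap\mathbf X$ satisfy the claim for both choices. Fix one, and write
\[
\Bigl\|\frac1L\sum_{i\text{ active}}w\psi^i_{c_i}\Bigr\|^2=\frac1{L^2}\sum_{i,j\text{ active}}G_{ij}(c_i,c_j).
\]
Each $G_{ij}(c_i,c_j)$ differs from $\ip{w\phi_{c_i}}{\phi_{c_j}}$ by at most $6\eps\tau+9\eps^2\le15\eps\tau$. We sort the terms into five kinds.
\begin{itemize}
\item Diagonal terms contribute $O(\tau^2/L)=O(\tau^2\eps^2)$.
\item At most $LM$ ordered pairs are adjacent in $\Gamma(w,\tau)$. For $c\ne c'$, \eqref{eq:dist} gives $\int|\phi_c\phi_{c'}|\,d\mu\le4/q+\eps^2$. As $\eps\le1/q$, each such term is $O(1/q)$, and together they contribute $O(M\eps^2/q)$.
\item Every nonadjacent term is at most $17\eps\tau$. Those exceeding $\eps^{1.9}$ thus contribute $O(\tau\eps/\kappa)$.
\item The other terms exceeding $8\eps^{2+\gamma}$ contribute $O(\eps^{1.9-2/3}/\kappa)=O(\eps^{2.1})$.
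\item The remaining terms contribute $O(\eps^{2+\gamma})$.
\end{itemize}
The total is within the bound \eqref{eq:net}.

\paragraph{The rest has a short description.}
It remains to approximate
\[
\frac1L\sum_{i\text{ inactive}}\phi_{c_i}+\frac1L\sum_{i\text{ active}}v^i_{c_i}.
\]
The first sum takes at most $\exp(L\eps^{-3})=e^{O(H)}$ values on $\mathbf X$. The second is an average of $L$ vectors of norm at most $3\eps$, after padding with zeros. An average of $\lceil\kappa\rceil$ of these, drawn independently, has mean squared error at most $9\eps^2/\kappa\le9\tau\eps/\kappa$ (Maurey's argument). So some draw is this accurate, and there are at most $(LN+1)^{\lceil\kappa\rceil}$ possible outcomes over all tuples. Hence $e^{O(\kappa H)}$ vectors $f$ serve half of $\mathcal F\cap\mathbf X$, and one of them serves an $e^{-O(\kappa H)}$ fraction of $\mathcal F$. \qed

\subsection{Proof of Lemma \ref{lem:reg}}

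Put $\eta=\eps^{1/50}$. We first choose $v_c$ so that $\psi$ is small in every fixed direction, and then upgrade this to (ii).

\paragraph{Choosing the vectors $v_c$.}
Let $X^*$ be the set of messages not yet assigned a vector, initially $X$. While $|X^*|\ge e^{h/2}$, choose $J\subseteq X^*$ with $|J|\ge\eps^{-2}$ and a vector $v$ that together maximize
\[
\min_{c\in J}\bigl(2\ip{\phi_c}v-\|v\|^2\bigr)+\frac{8\eps^2}h\ln|J|.
\]
Set $v_c=v$ on $J$ and remove $J$ from $X^*$. At the end, set $v_c=0$ on what is left.

The minimum is at most $2\ip{\bar\phi_J}v-\|v\|^2\le\|\bar\phi_J\|^2\le2\eps^2$. Comparison with the pair $(X^*,0)$ shows that the minimum is nonnegative and that $|J|\ge e^{-h/4}|X^*|\ge e^{h/4}$. In particular $\|v\|\le2\|\bar\phi_J\|\le3\eps$.

For a unit vector $g$, let $J'=\{c\in J:\ip{\phi_c-v}g\ge\eta\eps\}$. Passing to $(J',v+\eta\eps g)$ raises the minimum by at least $\eta^2\eps^2$. If $|J'|\ge\eps^{-2}$, maximality gives $|J'|\le e^{-\eta^2h/8}|J|$. If $|J'|<\eps^{-2}$, the same bound follows from $|J|\ge e^{h/4}$. Summing over all sets $J$ and both signs, and adding the leftover messages, we get $\PP\{|\ip\psi g|\ge\eta\eps\}\le3e^{-\eta^2h/8}$. Since $\|\psi\|\le2$,
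\begin{equation}\label{eq:weak}
\|\ip\psi g\|_P\le\eta\eps+6e^{-1/(8\eta)}\le2\eta\eps\qquad\text{for }1\le P\le\eta^3h.
\end{equation}

\paragraph{Proof of (i).}
Let $G=\ip{\phi_c}{\phi_{c'}}$ for independent uniform $c,c'\in X$, and let $r=p+1$. As $r$ is odd and $\EE G^r=\|\EE\phi_c^{\otimes r}\|^2\ge0$, we have
\[
\EE|G|^r\le2\,\EE\max\{G,0\}^r\le2(\eps^{2r}+e^{-h})\le4\eps^{2r}.
\]
So $[\phi_c]_p\le2\eps$, and the triangle inequality gives $[\psi]_p\le5\eps$.

\paragraph{Proof of (ii).}
Take powers of two $s\in[\eps^{-1/2},2\eps^{-1/2})$ and $m\in[1/\eta,2/\eta)$, so that $m$ divides $s$. If $\bar\xi$ is the average of $s$ independent copies of a symmetric real random variable $\xi$, and $r$ is even, then
\begin{equation}\label{eq:moments}
e^{-1}\|\xi\|_r\ \le\ \|\bar\xi\|_{rs}\ \le\ 2\|\xi\|_{rm}+\frac2m\|\xi\|_{rs}.
\end{equation}
Appendix \ref{app:moments} gives the short proof.

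Fix an even $p\le\eps^{2/3}h$. For $0\le i\le4$ put $p_i=pm^i$ and $\eta_i=\eta^{2^{i-4}}$, and let $P=pm^4s$. Then $P\le32\eps^{1/6-4/50}h\le\eta^3h$. Call a random vector $U$ \emph{$K$-tame} if
\[
\|U\|\le2\text{ always},\qquad[U]_P\le K\eps,\qquad\|\ip Ug\|_P\le K\eta\eps\|g\|\text{ for every fixed }g.
\]
By (i) and \eqref{eq:weak}, $\psi$ is $5$-tame. Multiplying by a random sign and averaging independent copies both preserve $K$-tameness. Conditioning on an event of probability at least $e^{-P}$ makes a $K$-tame vector $eK$-tame.

\begin{claim}
For $0\le i\le4$ and $K\ge1$ there is a constant $C(i,K)$, independent of $\eps$, such that the following holds. If $U,V$ are independent and $K$-tame, and $\|U\|^2\le Ks^{-i}$ always, then $\|\ip UV\|_{p_i}\le C(i,K)\,\eta_i\eps^2$.
\end{claim}

The case $i=0$, applied to two copies of $\psi$, gives $[\psi]_p^2\lesssim\eps^{2+1/800}$. This implies (ii) for small $\eps$.

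We prove the claim by downward induction. For $i=4$ we have $\|U\|\le\sqrt K\eps$, and we apply the last tameness condition for $V$ with $g=U$.

Let $i\le3$. We may assume that $U$ is symmetric. Let $W$ be the average of $s$ independent copies $U_1,\dots,U_s$ of $U$. Apply the left half of \eqref{eq:moments} for each value of $V$, then Jensen's inequality over $V$, then \eqref{eq:cs}. This gives
\begin{equation}\label{eq:star}
\|\ip UV\|_{p_i}\le e\,\|\ip WV\|_{p_is}\le eK\eps\,[W]_{p_is}.
\end{equation}
The vector $W$ is almost always short. Indeed,
\[
\|W\|^2\le Ks^{-i-1}+s^{-2}\sum_{j\ne j'}\ip{U_j}{U_{j'}},
\]
and the last term has $L^P$ norm at most $K^2\eps^2\le16K^2s^{-i-1}$. So, with $K'=K+50K^2$, we have $\|W\|^2\le K's^{-i-1}$ except with probability $e^{-P}$.

Put $F(g)=\|\ip Ug\|_{p_{i+1}}$ and $C'=C(i+1,K')$. Consider the event
\[
\|W\|^2\le K's^{-i-1}\quad\text{and}\quad F(W)>C'\eta_{i+1}\eps^2.
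\]
Its probability is less than $e^{-P}$. Otherwise $W$ conditioned on it would be $K'$-tame, and together with an independent copy of $U$ it would violate the claim for $i+1$. Therefore $F(W)\le C'\eta_{i+1}\eps^2$ except with probability $2e^{-P}$, while $F(W)\le4$ always.

Let $W'$ be an independent copy of $W$. Apply the right half of \eqref{eq:moments} for each value of $W'$, and take the $L^{p_is}$ norm over $W'$. Since $P\ge mp_is$,
\[
[W]_{p_is}^2\le2\|F(W')\|_{p_is}+\frac2m\|\ip U{W'}\|_{p_is}\le2C'\eta_{i+1}\eps^2+16e^{-m}+2K^2\eta\eps^2.
\]
Here $e^{-m}\le\eta\eps^2$ and $\eta\le\eta_{i+1}=\eta_i^2$. Substituting in \eqref{eq:star} proves the claim for $i$. This finishes the proof of Lemma \ref{lem:reg}, and with it the proof of Theorem \ref{thm:main}. \qed

\section{Conclusion and future work}

We have found, up to an absolute constant, the rate to which every code of distance $1-1/q-\eps^2$ can be randomly punctured while remaining list decodable to radius $1-1/q-t$, for all $q$ and all $t\ge C_0\eps$.

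Three questions are left open. The first is the sharp constant in the rate. The second is whether the additive term $\eps^{-5}$ in Theorem \ref{thm:main}(a) can be dropped. The third is the best rate for linear codes over fields that are much larger than $1/\eps$ but do not grow with the dimension, since our linear example needs an exponentially large field.

\begin{thebibliography}{ABELS96}\small

\bibitem[ABELS96]{ABELS96} A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby and M.~Sudan. Priority encoding transmission. \emph{IEEE Trans. Inform. Theory} 42, 1996.

\bibitem[AGL24]{AGL24} O.~Alrabiah, V.~Guruswami and R.~Li. Randomly punctured Reed--Solomon codes achieve list-decoding capacity over linear-sized fields. \emph{STOC}, 2024.

\bibitem[Alo09]{Alo09} N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.} 18, 2009.

\bibitem[ALWZ21]{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194, 2021.

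\bibitem[BGM23]{BGM23} J.~Brakensiek, S.~Gopi and V.~Makam. Generic Reed--Solomon codes achieve list-decoding capacity. \emph{STOC}, 2023.

\bibitem[BKR10]{BKR10} E.~Ben-Sasson, S.~Kopparty and J.~Radhakrishnan. Subspace polynomials and limits to list decoding of Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory} 56, 2010.

\bibitem[Eli57]{Eli57} P.~Elias. List decoding for noisy channels. Technical Report 335, RLE, MIT, 1957.

\bibitem[FKS22]{FKS22} A.~Ferber, M.~Kwan and L.~Sauermann. List-decodability with large radius for Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory} 68, 2022. arXiv:2012.10584.

\bibitem[GLS26]{GLS26} V.~Guruswami, S.~Li and M.~Singhal. Average-radius list-decodability of random linear codes. arXiv:2608.22663, 2026.

\bibitem[GM22]{GM22} V.~Guruswami and J.~Mosheiff. Punctured low-bias codes behave like random linear codes. \emph{FOCS}, 2022. arXiv:2109.11725.

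\bibitem[GRS00]{GRS00} O.~Goldreich, R.~Rubinfeld and M.~Sudan. Learning polynomials with queries: the highly noisy case. \emph{SIAM J. Discrete Math.} 13, 2000.

\bibitem[GZ23]{GZ23} Z.~Guo and Z.~Zhang. Randomly punctured Reed--Solomon codes achieve the list decoding capacity over polynomial-size alphabets. \emph{FOCS}, 2023. arXiv:2304.01403.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem[KLM24]{KLM24} Z.~Kelley, S.~Lovett and R.~Meka. Explicit separations between randomized and deterministic for number-on-forehead communication. \emph{STOC}, 2024.

\bibitem[KM23]{KM23} Z.~Kelley and R.~Meka. Strong bounds for 3-progressions. \emph{FOCS}, 2023.

\bibitem[Lat97]{Lat97} R.~Lata{\l}a. Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.} 25, 1997.

\bibitem[LP20]{LP20} B.~Lund and A.~Potukuchi. On the list recoverability of randomly punctured codes. \emph{RANDOM}, 2020. arXiv:2005.02478.

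\bibitem[RW14]{RW14} A.~Rudra and M.~Wootters. Every list-decodable code for high noise has abundant near-optimal rate puncturings. \emph{STOC}, 2014. arXiv:1310.1891.

\bibitem[RW15]{RW15} A.~Rudra and M.~Wootters. It'll probably work out: improved list-decoding through random operations. \emph{ITCS}, 2015.

\bibitem[Woo13]{Woo13} M.~Wootters. On the list decodability of random linear codes with large error rates. \emph{STOC}, 2013. arXiv:1302.2261.

\bibitem[Woz58]{Woz58} J.~M. Wozencraft. List decoding. Quarterly Progress Report 48, RLE, MIT, 1958.

\bibitem[YZ26]{YZ26} C.~Yuan and R.~Zhu. List size bounds for random linear codes: list decoding and average radius list decoding. arXiv:2609.01070, 2026.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:tight}}\label{app:tight}

Any distribution on columns with rational probabilities is the uniform distribution on the coordinates of some code. So it is enough to describe a random column.

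We use one binomial estimate. Suppose $1/q\le\beta\le1/q+\eps$ and $\beta\asymp\eps+1/q$. Put $\alpha=1/q+t$ and $d=\alpha-\beta\in(0,t]$. The relative entropy $\mathrm{KL}(\alpha\|\beta)$ is at most $d^2/(\beta(1-\beta))$, and also at most $\alpha\ln(\alpha/\beta)$. Use the first bound if $d\le\beta$ and the second otherwise, to get $\mathrm{KL}(\alpha\|\beta)\lesssim d\ln(1+d/\beta)\lesssim\Phi$. Hence, for large $n$,
\begin{equation}\label{eq:binom}
\PP\{\mathrm{Bin}(n,\beta)\ge\alpha n\}=e^{-n\,\mathrm{KL}(\alpha\|\beta)-o(n)}\ge e^{-O(\Phi n)}.
\end{equation}

\paragraph{Part (i).}
Take a rational $\beta\in[1/q+\eps/4,1/q+\eps/2]$. Let the entries of the column be independent, equal to $1$ with probability $\beta$ and otherwise uniform on the other symbols. Two entries agree with probability $1/q+\frac q{q-1}(\beta-1/q)^2\le1/q+\eps^2$. After sampling, the agreements of the $N$ codewords with the all-ones word are independent $\mathrm{Bin}(n,\beta)$ variables. By \eqref{eq:binom} and Chebyshev's inequality, with high probability $Ne^{-O(\Phi n)}$ of them are at least $\alpha n$.

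\paragraph{Part (ii).}
We use subspace polynomials, as in \cite{BKR10}. Take a power of two $Q\in[1/\eps,2/\eps)$ and let $q=Q^{k+1}$. Evaluate the polynomials $\sum_{i<k}a_iX^{Q^i}$, with $a_i\in\F_q$, on all of $\F_q$. This linear code has dimension $k$ and distance at least $1-Q^{-2}\ge1-\eps^2$.

Let $\mathrm{Tr}$ be the trace to $\F_Q$. For $\theta\ne0$, the polynomial $X^{Q^k}-\theta^{-Q^k}\mathrm{Tr}(\theta X)$ is a codeword. It agrees with the word $X^{Q^k}$ exactly on the hyperplane $\mathrm{Tr}(\theta X)=0$. There are at least $Q^k$ hyperplanes, and the numbers of sampled points on them are pairwise independent $\mathrm{Bin}(n,1/Q)$ variables. Apply \eqref{eq:binom} with $\beta=1/Q$, and then Chebyshev's inequality.

\paragraph{Part (iii).}
This is a version of the standard example for the tightness of the Johnson bound; compare \cite{GRS00}. Form a multiset of $L$ symbols in which $1$ occurs $\lceil\alpha L\rceil$ times and the other symbols occur as evenly as possible. Give $L$ special messages a random arrangement of it, and give all other messages independent uniform symbols. Every puncturing then has $\Ag_L\ge\alpha$.

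Since $1/L\le t$, the frequencies $f_1,\dots,f_q$ of the multiset obey
\[
\sum_jf_j^2\le\frac1q+8t^2+\frac q{4L^2}\le\frac1q+\frac1{2L}.
\]
So two special messages agree with probability $(L\sum_jf_j^2-1)/(L-1)\le1/q$. Any other pair agrees with probability exactly $1/q$. \qed

\section{Justification of \eqref{eq:moments}}\label{app:moments}

These are simple relatives of Lata{\l}a's moment estimates \cite{Lat97}. Let $\xi_1,\dots,\xi_s$ be the copies of $\xi$.

By symmetry, every term in the expansion of $\EE(\sum_j\xi_j)^{rs}$ is nonnegative. The term in which all exponents equal $r$ is
\[
\frac{(rs)!}{(r!)^s}\,(\EE\xi^r)^s\ge(s/e)^{rs}\,\|\xi\|_r^{rs}.
\]
This proves the lower bound.

For the upper bound, let $d=s/m$ and let $\xi^*$ be the $d$-th largest of the $|\xi_j|$. Then $|\bar\xi|\le\xi^*+\frac1m\max_j|\xi_j|$. The maximum has $L^{rs}$ norm at most $s^{1/(rs)}\|\xi\|_{rs}\le2\|\xi\|_{rs}$. Finally,
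\[
\EE(\xi^*)^{rs}\le\sum_{|I|=d}\ \prod_{j\in I}\EE|\xi_j|^{rm}\le2^s\,\|\xi\|_{rm}^{rs},
\]
so $\|\xi^*\|_{rs}\le2\|\xi\|_{rm}$. \qed

\end{document}
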